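\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weak-Strong Uniqueness without Relative Entropy]{Weak-Strong Uniqueness for Entropy-Dissipating Reaction-Diffusion Equations without Relative Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Fischer's theorem that a renormalized solution to an entropy-dissipating reaction-diffusion equation agrees with a strong solution for as long as the latter exists. No relative entropy is used. A truncation of the renormalized solution is compared with the strong solution by the ordinary $L^2$ estimate. The truncation error is controlled by an estimate for large concentrations in which the strong solution does not appear. The proof covers rough coefficients, advection, in- and outflow, and reaction rates of arbitrary growth. It needs no positive lower bound for the strong solution, which may in fact be replaced by any bounded weak solution.
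\end{abstract}

\maketitle

\section{Introduction}

Let $u_1,\ldots,u_S$ be the concentrations of chemical species taking part in a reversible reaction $\sum_i\alpha_i\mathcal{A}_i\rightleftharpoons\sum_i\beta_i\mathcal{A}_i$. Under the law of mass action, the species $\mathcal A_i$ is produced at the rate
\begin{align*}
R_i(u)=(\beta_i-\alpha_i)\Big(c_f\prod_{k}u_k^{\alpha_k}-c_b\prod_{k}u_k^{\beta_k}\Big).
\end{align*}
Adding diffusion and advection leads to the system
\begin{align}
\label{Equation}
\partial_t u_i=\nabla\cdot(A_i\nabla u_i-u_i\vec b_i)+R_i(u),\qquad 1\leq i\leq S.
\end{align}
These rates, like those of any mass-action network with detailed balance, satisfy the \emph{entropy condition}: for suitable $\mu_i\in\mathbb{R}$,
\begin{align}
\label{EntropyCondition}
\sum_{i=1}^S R_i(w)(\log w_i+\mu_i)\leq 0\qquad\text{for all }w\in(0,\infty)^S.
\end{align}
Equivalently, $Dh\cdot R\leq 0$ for the entropy density
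\begin{align*}
h(w):=\sum_{i=1}^S\big(w_i(\log w_i+\mu_i-1)+e^{-\mu_i}\big)\geq 0.
\end{align*}

The bounds that come from \eqref{EntropyCondition} do not directly make rapidly growing rates integrable; see \cite{Pierre} for background. Fischer \cite{Fischer15} therefore adapted the renormalized solutions of DiPerna and Lions \cite{DiPernaLions} to \eqref{Equation} and proved their global existence. In \cite[Theorem~7]{Fischer17} he showed that they coincide with a strictly positive strong solution whenever there is one. This theorem was carried over to cross-diffusion systems by Chen and J\"ungel \cite{ChenJuengel}, to energy-reaction-diffusion systems by Hopf \cite{Hopf}, who also put the computation in a more compact form, and to interface problems by Hopf and Tang \cite{HopfTang}.

All of these proofs rest on a truncated relative entropy. In \cite{Fischer17}, the distance of a renormalized solution $u$ from a strong solution $v$ has the density
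\begin{align*}
h(u)-h(v)-Dh(v)\cdot\big(\xi_M(u)u-v\big),
\end{align*}
where $\xi_M$ is a cutoff stretched logarithmically between levels $M$ and $M^K$. One proves the entropy inequality for renormalized solutions, a coercivity lemma, and a trace lemma. One then derives an evolution inequality with fifteen terms and estimates them in turn.

The functional above has two tasks: it compares $u$ with $v$, and it controls the large values of $u$. Our proof separates them. For the comparison we take a smooth truncation $P$ of the identity and perform the usual $L^2$ estimate for $P(u)-v$. This needs no entropy structure. It leaves an error
\begin{align}
\label{Error}
C\int_0^T\int_\Omega|\nabla\sqrt u|^2\chi_{\{\max_iu_i>M\}}\,dx\,dt,
\end{align}
whose constant $C$ is allowed to be large.

The main observation is that \eqref{Error} can be bounded, without reference to $v$, by the mass of $u$ on the set where $\max_i u_i$ exceeds a prescribed lower level $L$. If $L$ lies above the range of $v$, this mass is a Gronwall term. To obtain the bound we need an entropy that vanishes on $[0,L]^S$. Flattening each summand of $h$ below $L$ gives a function $\eta(w)=\sum_i\eta_i(w_i)$ with convex $\eta_i$. It is dissipated by diffusion, but not by the reactions. However, $h-\eta$ is \emph{bounded}. An ordinary cutoff at a high level $M$ therefore takes us back from $\eta$ to $h$, at the price of a relative error $O(M^{-1/2})$ in the Hessian. Above $M$ the reactions then have the right sign, and below $M$ they are bounded.

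Several devices are borrowed. From \cite{Fischer17} we take the renormalization used in Section~\ref{TailSection} to approximate a function of entropy growth, the absorption of cutoff errors by the dissipation, and the remark that bounded terms are harmless where $u$ is far from $v$. The comparison of $R(u)$ with $R$ at a shifted argument is from \cite{ChenJuengel}. Entropies vanishing below a level occur in the De Giorgi iteration of Goudon and Vasseur \cite{GoudonVasseur}. A related modification of the summands of $h$ is the glued entropy of \cite{BRZ}, which is used in \cite{GHJ} to remove positivity assumptions from weak-strong uniqueness when both solutions are bounded. Comparing truncations is classical for scalar renormalized solutions \cite{BlanchardMurat}, and an $L^2$ distance for the energy variable supplements the relative entropy in \cite{Hopf}. To our knowledge, Lemma~\ref{Construction}, Proposition~\ref{Tail}, and the resulting reduction to an $L^2$ estimate are new.

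{\bf Notation.}
We write $|w|$ for the Euclidean norm, $|w|_\infty:=\max_i|w_i|$, and $|\nabla\sqrt u|^2:=\sum_i|\nabla\sqrt{u_i}|^2$. The symbols $D$ and $\partial_i$ refer to derivatives in the concentrations, and $\chi_A$ is the indicator of a set $A$. Functions are evaluated on $\partial\Omega$ as traces. The measure $\nu$ on $\overline\Omega$ is the sum of Lebesgue measure on $\Omega$ and surface measure $\mathcal H^{d-1}$ on $\partial\Omega$. For a bounded Lipschitz domain, the trace theorem then reads
\begin{align}
\label{Trace}
\int_{\overline\Omega}|f|\,d\nu\leq C\int_\Omega|f|+|\nabla f|\,dx\qquad\text{for all }f\in W^{1,1}(\Omega).
\end{align}

\section{Main Results}

We work in the setting of \cite{Fischer17}. In addition to \eqref{EntropyCondition}, we assume the following.
\begin{itemize}
\item[(A1)] $\Omega\subset\mathbb{R}^d$ is a bounded Lipschitz domain.
\item[(A2)] The matrices $A_i(x,t)$ are measurable, and there are $\lambda,\Lambda>0$ with $A_iy\cdot y\geq\lambda|y|^2$ and $|A_iy|\leq\Lambda|y|$ for all $y\in\mathbb{R}^d$.
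\item[(A3)] The fields $\vec b_i(x,t)$ are bounded and measurable and have traces on $\partial\Omega$.
\item[(A4)] $R:[0,\infty)^S\to\mathbb{R}^S$ is Lipschitz continuous on bounded sets.
\end{itemize}
The boundary is the union of the closures of two disjoint open parts $\Gamma_{In}$ and $\Gamma_{Out}$. With $\vec n$ the outer normal, the boundary conditions are as follows.
\begin{itemize}
\item[(B1)] On $\Gamma_{In}$, $\vec n\cdot(A_i\nabla u_i-u_i\vec b_i)=g_i$ for given bounded $g_i\geq0$.
\item[(B2)] On $\Gamma_{Out}$, where $\vec n\cdot\vec b_i\geq0$ is assumed, $\vec n\cdot A_i\nabla u_i=0$.
\end{itemize}
Extend $g_i$ by zero to $\partial\Omega$ and put $\omega_i:=\chi_{\Gamma_{Out}}\vec n\cdot\vec b_i$. Both $g_i$ and $\omega_i$ are bounded and nonnegative. The right-hand side of \eqref{Equation}, tested with $p=(p_1,\ldots,p_S)$, is
\begin{align*}
B_T(u,p):={}&\sum_{i=1}^S\int_0^T\int_\Omega R_i(u)p_i-(A_i\nabla u_i-u_i\vec b_i)\cdot\nabla p_i\,dx\,dt
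\\&+\sum_{i=1}^S\int_0^T\int_{\partial\Omega}(g_i-\omega_iu_i)p_i\,d\mathcal H^{d-1}\,dt.
\end{align*}
The next two definitions are those of \cite{Fischer17}, written in this notation. The initial data $u_0\in L^1(\Omega)^S$ are nonnegative, and they stand for the solution in all terms evaluated at $t=0$.

\begin{definition}[Weak solutions]
A weak solution on $[0,T_{max})$ consists of nonnegative functions $v_i\in L^\infty_{loc}([0,T_{max});L^1(\Omega))$ with $\sqrt{v_i}\in L^2_{loc}([0,T_{max});H^1(\Omega))$ and $R_i(v)\in L^1_{loc}([0,T_{max});L^1(\Omega))$ such that, for each $p\in C^\infty(\overline\Omega\times[0,\infty))^S$ and almost every $T<T_{max}$,
\begin{align}
\label{Weak}
\int_\Omega v\cdot p\,dx\bigg|_0^T-\int_0^T\int_\Omega v\cdot\partial_tp\,dx\,dt=B_T(v,p).
\end{align}
\end{definition}

\begin{definition}[Renormalized solutions]
A renormalized solution consists of nonnegative functions $u_i\in L^\infty_{loc}([0,\infty);L^1(\Omega))$ with $\sqrt{u_i}\in L^2_{loc}([0,\infty);H^1(\Omega))$ such that, for each smooth $\xi:[0,\infty)^S\to\mathbb{R}$ with $D\xi$ of compact support, each $\psi\in C^\infty(\overline\Omega\times[0,\infty))$, and almost every $T>0$,
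\begin{align}
\label{Renormalized}
\int_\Omega\xi(u)\psi\,dx\bigg|_0^T-\int_0^T\int_\Omega\xi(u)\partial_t\psi\,dx\,dt=B_T\big(u,\psi D\xi(u)\big).
\end{align}
\end{definition}

\begin{theorem}[Weak-strong uniqueness]
\label{Main}
Assume (A1)--(A4), (B1)--(B2), and \eqref{EntropyCondition}. Let $v$ be a weak solution on $[0,T_{max})$, $0<T_{max}\leq\infty$, such that $v$, $\nabla v$, and $\partial_tv$ are bounded. Then every renormalized solution $u$ with the same initial data satisfies $u(\cdot,T)=v(\cdot,T)$ almost everywhere in $\Omega$ for almost every $T<T_{max}$.
\end{theorem}

\begin{remark}
Theorem~\ref{Main} contains \cite[Theorem~7]{Fischer17}, where $\inf v_i>0$ is required as well. The quasi-positivity of $R$, which is listed among the hypotheses there, is not invoked in our proof.
\end{remark}

The bounds on the derivatives of $v$ only serve to justify a product rule. A mollification in time removes them.

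\begin{theorem}
\label{Bounded}
The conclusion of Theorem~\ref{Main} holds for every bounded weak solution $v$.
\end{theorem}

\section{Proof of the Weak-Strong Uniqueness Principle}

Section~\ref{ConstructionSection} constructs the modified entropy, and Section~\ref{TailSection} uses it to estimate the large values of $u$. Section~\ref{L2Section} contains the $L^2$ estimate. The two estimates are added in Section~\ref{Conclusion}.

Let $u$ and $v$ be as in Theorem~\ref{Main}. Since $v$ is continuous in time, letting $T\to0$ in \eqref{Weak} gives $v(\cdot,0)=u_0$. We fix $L\geq 1$ such that
\begin{align*}
|v|_\infty\leq L-1\qquad\text{and}\qquad\log L+\mu_i\geq0\quad\text{for all }i,
\end{align*}
and we abbreviate
\begin{align*}
m(x,t):=\max_iu_i(x,t).
\end{align*}
We also fix a smooth nonincreasing function $\phi$ with $\phi=1$ on $(-\infty,1]$ and $\phi=0$ on $[2,\infty)$, and we set $\zeta_r(w):=\prod_j\phi(w_j/r)$ on $[0,\infty)^S$. Thus $\zeta_r=1$ for $|w|_\infty\leq r$ and $\zeta_r=0$ for $|w|_\infty\geq2r$. Constants $C$ depend only on the data, on $L$, and, once it has been chosen, on the number $M$ below.

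\subsection{An entropy that vanishes at moderate concentrations}
\label{ConstructionSection}

\begin{lemma}
\label{Construction}
There are a number $M>L$, a smooth function $\Psi:(0,\infty)^S\to[0,\infty)$ with $|\Psi-h|\leq C$, and weights $0\leq\kappa_i(w)\leq C/w_i$ with the following properties.
\begin{itemize}
\item[(a)] If $|w|_\infty\leq L+1$, then $\Psi(w)=0$. If $|w|_\infty\geq M$, then $\Psi(w)=h(w)\geq|w|_\infty$ and $\kappa_i(w)=1/w_i$.
\item[(b)] $D\Psi=\rho\,Dh+q$, where $0\leq\rho(w)\leq1$ and $|q(w)|\leq C\chi_{\{|w|_\infty\leq M\}}$.
\item[(c)] $|\partial_i\partial_j\Psi-\kappa_i\delta_{ij}|\leq\frac{\lambda}{2S\Lambda}\sqrt{\kappa_i\kappa_j}$ for all $i,j$.
\end{itemize}
\end{lemma}

\begin{proof}
Define
\begin{align*}
\eta(w):=\sum_{i=1}^S\eta_i(w_i),\qquad\eta_i(s):=\int_0^s\big(1-\phi(r-L)\big)(\log r+\mu_i)\,dr.
\end{align*}
Then $\eta_i(s)=0$ for $s\leq L+1$ and $\eta_i''(s)=1/s$ for $s\geq L+2$. On $[L,\infty)$ both factors of the integrand are nonnegative and nondecreasing, so $\eta_i\geq0$ and $0\leq\eta_i''(s)\leq C/s$. The difference $k:=h-\eta$ has the derivatives $\partial_ik=\phi(w_i-L)(\log w_i+\mu_i)$, which vanish for $w_i\geq L+2$. Hence
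\begin{align}
\label{kBounds}
|k|\leq C,\qquad|\partial_ik|\leq Cw_i^{-1/2}.
\end{align}
For $M\geq2L+4$ put $\sigma:=1-\zeta_{M/2}$ and
\begin{align*}
\Psi:=(1-\sigma^2)\eta+\sigma^2h,\qquad\kappa_i:=(1-\sigma^2)\eta_i''(w_i)+\frac{\sigma^2}{w_i}.
\end{align*}
Property (a) holds for large $M$ because $h$ grows superlinearly. Property (b) holds with $\rho=\sigma^2$ and $q=(1-\sigma^2)D\eta+kD(\sigma^2)$. For (c) we compute
\begin{align}
\label{Hessian}
\partial_i\partial_j\Psi-\kappa_i\delta_{ij}=2\sigma\,\partial_ik\,\partial_j\sigma+2\sigma\,\partial_jk\,\partial_i\sigma+k\,\partial_i\partial_j(\sigma^2).
\end{align}
By \eqref{kBounds}, $\sigma|\partial_ik|\leq C\sqrt{\kappa_i}$. A derivative of $\sigma$ that involves $\partial_j$ vanishes unless $M/2\leq w_j\leq M$, and in that range $\kappa_j=1/w_j\geq1/M$. First and second derivatives of $\sigma$ are $O(M^{-1})$ and $O(M^{-2})$, respectively. Therefore
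\begin{align*}
|\partial_j\sigma|\leq CM^{-1/2}\sqrt{\kappa_j},\qquad|\partial_i\partial_j(\sigma^2)|\leq CM^{-1}\sqrt{\kappa_i\kappa_j}.
\end{align*}
So \eqref{Hessian} is at most $CM^{-1/2}\sqrt{\kappa_i\kappa_j}$ in absolute value, with $C$ independent of $M$. Choosing $M$ large gives (c).
\end{proof}

\subsection{Estimate for large concentrations}
\label{TailSection}

The next estimate uses nothing about $v$ beyond the bound $|u_0|_\infty\leq L$.

\begin{proposition}
\label{Tail}
For almost every $T>0$,
\begin{align}
\label{TailEstimate}
\int_\Omega\big(m\chi_{\{m>M\}}\big)(\cdot,T)\,dx&+\int_0^T\int_\Omega|\nabla\sqrt u|^2\chi_{\{m>M\}}\,dx\,dt
\\\nonumber
&\leq C\int_0^T\int_{\overline\Omega}m\chi_{\{m>L\}}\,d\nu\,dt.
\end{align}
\end{proposition}

\begin{proof}
Let $N\geq2$ be an integer larger than the supremum of $\Psi$ on $\{|w|_\infty\leq M\}$. The function $\theta(s):=\int_0^s\phi\big(\frac{\log r}{\log N}\big)\,dr$ equals $s$ for $s\leq N$, is constant for $s\geq N^2$, and satisfies
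\begin{align*}
0\leq\theta'\leq1,\qquad|\theta''(s)|\leq\frac{C}{s\log s}\quad\text{for }s\geq N.
\end{align*}
Let $\varepsilon\in(0,1/N)$, to be chosen below. We use \eqref{Renormalized} with $\psi=1$ and
\begin{align*}
\xi(u):=\theta(\Psi(w)),\qquad w:=u+(\varepsilon,\ldots,\varepsilon).
\end{align*}
By (a), $\xi(u_0)=0$, so $\int_\Omega\xi(u(\cdot,T))\,dx=B_T(u,D\xi(u))$. Also by (a), all integrands on the right vanish where $m\leq L$. We bound them pointwise where $m>L\geq 1$, writing $\theta'$ and $\theta''$ for the values at $\Psi(w)$. The constants $C$ do not depend on $N$ or $\varepsilon$.

\emph{Reactions.} Where $\theta'\neq0$, the vector $w$ lies in a bounded set that depends on $N$ but not on $\varepsilon$. There, \eqref{EntropyCondition} and (A4) give
\begin{align*}
Dh(w)\cdot R(u)\leq Dh(w)\cdot\big(R(u)-R(w)\big)\leq C_N\,\varepsilon|\log\varepsilon|.
\end{align*}
We choose $\varepsilon=\varepsilon(N)$ so that the right-hand side is at most $1$. Then (b) yields $D\xi(u)\cdot R(u)\leq C\leq Cm$.

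\emph{Boundary terms.} We have $\log w_i\leq u_i$ and $-u_i\log w_i\leq1$. Since $g_i$ and $\omega_i$ are bounded and nonnegative, (b) yields $(g_i-\omega_iu_i)\partial_i\xi(u)\leq Cm$.

\emph{Diffusion and advection.} The remaining integrand is
\begin{align*}
-\sum_{i,j=1}^S\big(\theta'\,\partial_i\partial_j\Psi+\theta''\,\partial_i\Psi\,\partial_j\Psi\big)(A_i\nabla u_i-u_i\vec b_i)\cdot\nabla u_j.
\end{align*}
Put $G:=(\sum_i\kappa_i(w)|\nabla u_i|^2)^{1/2}$. We have $(\sum_i\sqrt{\kappa_i}|\nabla u_i|)^2\leq SG^2$ and $u_i\sqrt{\kappa_i}\leq C\sqrt m$. By (A2) and (c), the part containing $\theta'$ is therefore at most
\begin{align*}
\theta'\Big(-\frac\lambda2G^2+C\sqrt m\,G\Big)\leq-\frac\lambda4\theta'G^2+Cm.
\end{align*}
The part containing $\theta''$ vanishes unless $\Psi(w)\geq N$, in which case $\Psi=h$ near $w$. There we have
\begin{align*}
w_i(\log w_i+\mu_i)^2\leq Ch(w)\log h(w).
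\end{align*}
Indeed, for large $w_i$ this follows from $h(w)\geq\frac12w_i\log w_i\geq w_i$, and for all other $w_i$ from $h(w)\geq2$. Hence $|\theta''\partial_i\Psi\,\partial_j\Psi|\leq C(w_iw_j)^{-1/2}$, and this part is at most $C(|\nabla\sqrt u|^2+m)\chi_{\{\Psi(w)\geq N\}}$.

Altogether, for almost every $T$ and all large integers $N$,
\begin{align*}
&\int_\Omega\theta\big(\Psi(w(\cdot,T))\big)\,dx+\frac\lambda4\int_0^T\int_\Omega\theta'G^2\,dx\,dt
\\&\qquad\leq C\int_0^T\int_{\overline\Omega}m\chi_{\{m>L\}}\,d\nu\,dt+C\int_0^T\int_\Omega|\nabla\sqrt u|^2\chi_{\{\Psi(w)\geq N\}}\,dx\,dt.
\end{align*}
Let $N\to\infty$. Wherever $u$ is finite, eventually $\Psi(w)<N$, so that $\theta(\Psi(w))=\Psi(w)$ and $\theta'=1$. In particular, the last integral tends to zero by dominated convergence. On $\{m>M\}$, property (a) gives $\Psi(w)\geq m$ and
\begin{align*}
G^2=4\sum_{i=1}^S\frac{u_i}{u_i+\varepsilon}|\nabla\sqrt{u_i}|^2\to4|\nabla\sqrt u|^2\qquad\text{almost everywhere,}
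\end{align*}
since $\nabla\sqrt{u_i}=0$ almost everywhere on $\{u_i=0\}$. Both integrands on the left are nonnegative, and Fatou's lemma proves \eqref{TailEstimate}.
\end{proof}

\subsection{Estimate for the truncated difference}
\label{L2Section}

Set
\begin{align*}
P(w):=\zeta_{2M}(w)\,w,\qquad z:=P(u)-v.
\end{align*}
The function $z$ is bounded, and $|\nabla P(u)|\leq C|\nabla\sqrt u|$.

\begin{proposition}
\label{L2}
For almost every $T<T_{max}$,
\begin{align}
\label{L2Estimate}
&\int_\Omega|z(\cdot,T)|^2\,dx+\int_0^T\int_\Omega|\nabla z|^2\,dx\,dt
\\\nonumber&\quad\leq C\int_0^T\int_\Omega|z|^2+|\nabla\sqrt u|^2\chi_{\{m>2M\}}\,dx\,dt+C\int_0^T\int_{\overline\Omega}\chi_{\{m>2M\}}\,d\nu\,dt.
\end{align}
\end{proposition}

\begin{proof}
For finite $\tau$, equation \eqref{Renormalized} extends to all bounded $\psi\in H^1(\Omega\times(0,\tau))$ and almost every $T<\tau$. To see this, approximate $\psi$ in $H^1$ and almost everywhere by uniformly bounded smooth functions. The term quadratic in $\nabla u$ converges by dominated convergence, and all other terms are continuous on $H^1$.

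We may thus add \eqref{Renormalized} for the pairs $(\xi,\psi)=(\frac12|P|^2,1)$ and $(P_j,-v_j)$, $1\leq j\leq S$. With $p:=\sum_jz_jDP_j(u)$, the result is
\begin{align}
\label{Identity1}
\int_\Omega\tfrac12|P(u)|^2-P(u)\cdot v\,dx\bigg|_0^T+\int_0^T\int_\Omega P(u)\cdot\partial_tv\,dx\,dt=B_T(u,p).
\end{align}
After an integration by parts in time, \eqref{Weak} extends by density to test functions in $L^2(0,T;H^1(\Omega))^S$. Testing with $-z$ gives
\begin{align}
\label{Identity2}
\int_\Omega\tfrac12|v|^2\,dx\bigg|_0^T-\int_0^T\int_\Omega P(u)\cdot\partial_tv\,dx\,dt=-B_T(v,z).
\end{align}
Since $P(u_0)=u_0=v(\cdot,0)$, the sum of these identities is
\begin{align*}
\frac12\int_\Omega|z(\cdot,T)|^2\,dx=B_T(u,p)-B_T(v,z).
\end{align*}
We again bound the integrands on the right pointwise.

Where $m\leq2M$, we have $p=z=u-v$, and likewise for the gradients. The boundary integrand is $-\sum_i\omega_iz_i^2\leq0$, and the interior integrand is
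\begin{align*}
\big(R(u)-R(v)\big)\cdot z-\sum_{i=1}^S(A_i\nabla z_i-z_i\vec b_i)\cdot\nabla z_i\leq-\frac\lambda2|\nabla z|^2+C|z|^2.
\end{align*}

Where $m>2M$, crude bounds suffice. Both $p$ and $\nabla p$ vanish for $m\geq4M$, so only bounded values of $u$ enter $B_T(u,p)$. In particular, the boundary integrand is at most $C$. With $Q:=1+|\nabla\sqrt u|$, we have $|\nabla p|\leq C(Q+|\nabla z|)$ and $|\nabla v+\nabla z|=|\nabla P(u)|\leq CQ$. Replacing $\nabla v$ by $-\nabla z$ up to this error, we bound the interior integrand by
\begin{align*}
-\lambda|\nabla z|^2+CQ\big(Q+|\nabla z|\big)\leq-\frac\lambda2|\nabla z|^2+C\big(1+|\nabla\sqrt u|^2\big).
\end{align*}
Integrating these bounds proves \eqref{L2Estimate}.
\end{proof}

\subsection{Proof of the weak-strong uniqueness theorem}
\label{Conclusion}

\begin{proof}[Proof of Theorem~\ref{Main}]
Define
\begin{align*}
f:=|z|^2+(m-M)_+,\qquad\mathcal D:=|\nabla z|^2+|\nabla\sqrt u|^2\chi_{\{m>M\}}.
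\end{align*}
Both functions are integrable on $\Omega\times(0,T)$ for $T<T_{max}$. If $L<m\leq2M$, then $|z|=|u-v|\geq1$. If $m>2M$, then $m\leq2(m-M)$. Hence, in $\Omega$ as well as on $\partial\Omega$,
\begin{align}
\label{Comparison}
\chi_{\{m>L\}}\leq m\chi_{\{m>L\}}\leq2Mf.
\end{align}
We bound the gradient term on the right of \eqref{L2Estimate} by \eqref{TailEstimate}, add \eqref{TailEstimate}, and use \eqref{Comparison}. For almost every $T<T_{max}$ this gives
\begin{align}
\label{Sum}
\int_\Omega f(\cdot,T)\,dx+\int_0^T\int_\Omega\mathcal D\,dx\,dt\leq C\int_0^T\int_{\overline\Omega}f\,d\nu\,dt.
\end{align}
Using \eqref{Comparison} once more,
\begin{align*}
|\nabla f|\leq2|z||\nabla z|+2\sqrt m\,|\nabla\sqrt u|\chi_{\{m>M\}}\leq C\sqrt{f\mathcal D}.
\end{align*}
By \eqref{Trace} and Young's inequality, the right-hand side of \eqref{Sum} is therefore at most $\int_0^T\int_\Omega(\mathcal D+Cf)\,dx\,dt$. We are left with
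\begin{align*}
\int_\Omega f(\cdot,T)\,dx\leq C\int_0^T\int_\Omega f\,dx\,dt,
\end{align*}
and Gronwall's lemma shows that $f=0$ almost everywhere. Thus $m\leq M$ and $u=P(u)=v$ almost everywhere in $\Omega\times(0,T_{max})$.
\end{proof}

\section{Bounded Weak Solutions are Unique}

\begin{proof}[Proof of Theorem~\ref{Bounded}]
The bounds on $\nabla v$ and $\partial_tv$ were used only to obtain $v(\cdot,0)=u_0$, \eqref{Identity1}, and \eqref{Identity2}. We verify these three statements for a bounded weak solution, reading $\int_\Omega P(u)\cdot\partial_tv\,dx$ as the pairing of $V:=H^1(\Omega)^S$ with its dual.

Let $\tau<T_{max}$. Since $v$ is bounded, it lies in $L^2(0,\tau;V)$, and $B_\tau(v,\cdot)$ is continuous on this space. By \eqref{Weak}, $\partial_tv\in L^2(0,\tau;V')$ and $\int_0^T\langle\partial_tv,p\rangle\,dt=B_T(v,p)$ for $p\in L^2(0,\tau;V)$ and $T\leq\tau$. The Lions--Magenes lemma \cite[Chapter~III, Lemma~1.2]{Temam} states that a function $v\in L^2(0,\tau;V)$ with $\partial_tv\in L^2(0,\tau;V')$ belongs to $C([0,\tau];L^2(\Omega)^S)$ and satisfies $\frac{d}{dt}\int_\Omega|v|^2\,dx=2\langle\partial_tv,v\rangle$. Together with \eqref{Weak}, this gives $v(\cdot,0)=u_0$ and \eqref{Identity2}.

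Next, extend $v$ evenly to negative times and mollify in time. The resulting functions $v^n$ are uniformly bounded and lie in $H^1(\Omega\times(0,\tau))^S$. The derivation of \eqref{Identity1} did not use the equation for $v$, so \eqref{Identity1} holds with $v^n$ in place of $v$, also in the definition of $p$. We have $v^n\to v$ in $L^2(0,\tau;V)$, in $C([0,\tau];L^2(\Omega)^S)$, and, along a subsequence, almost everywhere. Moreover, $\partial_tv^n\to\partial_tv$ in $L^2(0,\tau;V')$, while $P(u)\in L^2(0,\tau;V)$. Hence every term in \eqref{Identity1} converges, the one quadratic in $\nabla u$ by dominated convergence.
\end{proof}

\end{document}
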